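\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage{a4wide}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\be}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\z}{\zeta}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ix}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
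\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shuffle renormalisation at all integers]{Shuffle renormalisation of multiple zeta values\\ at arbitrary integer arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extensions of multiple zeta values to integer arguments of mixed signs which respect the shuffle product. After adjoining one variable, the shuffle algebra of all integer indices becomes a connected Hopf algebra. Birkhoff factorisation then yields an extension which agrees with the meromorphic continuation at all convergent points and at all regular points of non-positive weight. Such extensions form a principal homogeneous space under an explicit group. We also prove that no extension agrees with the continuation at all regular points, and that none satisfies the extended double shuffle relations.
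\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{multiple zeta function} of depth $r$ is the nested series
\begin{align*}
 \z(s_1,\ldots,s_r):=\sum_{m_1>\cdots>m_r>0}\frac{1}{m_1^{s_1}\cdots m_r^{s_r}},
\end{align*}
which converges when $\RE(s_1+\cdots+s_j)>j$ for $j=1,\ldots,r$. By \cite{AET} it extends meromorphically to $\bC^r$, and its singularities are the hyperplanes
\begin{align}\label{eq:sing}
 s_1=1,\qquad s_1+s_2\in\{2,1,0,-2,-4,\ldots\},\qquad s_1+\cdots+s_j\in\bZ_{\le j}\quad(3\le j\le r).
\end{align}
An \emph{index} is a tuple $\bk=(k_1,\ldots,k_r)\in\bZ^r$, and $|\bk|:=k_1+\cdots+k_r$ is its \emph{weight}. We call $\bk$ \emph{convergent} if it lies in the domain of convergence, and \emph{regular} if it lies on none of the hyperplanes \eqref{eq:sing}. The values at convergent indices with positive entries are the \emph{multiple zeta values} (MZVs). Together with $1$ they span a $\bQ$-algebra $\cM$. A product of MZVs can be expanded in two ways, by the \emph{quasi-shuffle} product $\ast$ of nested sums and by the \emph{shuffle} product $\shuffle$ of iterated integrals.

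To renormalise MZVs means to assign values to the singular indices without destroying one of these products. For the quasi-shuffle product this is well understood. Constructions were given in \cite{GZ,MP,EMS16}. The one of Manchon and Paycha \cite{MP} covers arguments of arbitrary signs, and the set of all solutions was determined in \cite{EMSZ}. The shuffle product also extends to arbitrary integer indices \cite{EMS17,GHXZ}, in a way which we recall in Section \ref{sec:shuffle}. This raises the following question.

\begin{problem}\label{prob}
Can MZVs be extended to all integer indices so that the shuffle product is preserved and the values agree with the meromorphic continuation? If so, what are all the extensions, and can they satisfy double shuffle relations?
\end{problem}

Answers are known on three subsets of the indices. For positive entries there is the shuffle regularisation of Ihara, Kaneko and Zagier \cite{IKZ}. For non-positive entries a shuffle renormalisation was constructed by Ebrahimi-Fard, Manchon and Singer \cite{EMS17}, by means of a Hopf algebra which is specific to that case. For convergent indices of mixed signs, Guo, Hu, Xiang and Zhang \cite{GHXZ} proved that the series themselves satisfy the shuffle product. Shuffle relations at integer points were also obtained in \cite{KS} for desingularised multiple zeta functions, but these do not restrict to MZVs. To our knowledge Problem \ref{prob} has remained open for divergent indices of mixed signs. The usual method, the Birkhoff factorisation of Connes and Kreimer \cite{CK}, needs a coproduct which is compatible both with the shuffle product and with convergence. Deconcatenation of indices is not compatible with this product.

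In this note we answer Problem \ref{prob}. Let $\cE$ be the set of indices which are either convergent, or regular of weight at most $0$.

\begin{itemize}
 \item We determine the structure of the shuffle algebra of all integer indices and embed it in a connected Hopf algebra.
 \item We construct a shuffle renormalisation with values in $\cM$ which agrees with the meromorphic continuation on $\cE$. It extends the three known cases simultaneously. All shuffle renormalisations arise from it by the free action of an infinite-dimensional group.
 \item We show that agreement at all regular indices is impossible, and we compute the defect on a family of indices which occurs in every depth $r\ge2$. In depth at most two this family is the whole complement of $\cE$ among the regular indices.
 \item We show that the extended double shuffle relations at all integers force the value at the index $(2)$ to vanish.
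\end{itemize}

Section \ref{sec:polylog} collects the facts about multiple polylogarithms which provide our regularisation. The shuffle algebra and its Hopf algebra are studied in Section \ref{sec:shuffle}. The main theorem is formulated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:num} contains a worked example and a table of values.

\section{Multiple polylogarithms with integer indices}
\label{sec:polylog}

For $0<q<1$ and any index $\bk$ put
\begin{align*}
 \Li_\bk(q):=\sum_{m_1>\cdots>m_r>0}\frac{q^{m_1}}{m_1^{k_1}\cdots m_r^{k_r}},\qquad \Li_\emptyset:=1.
\end{align*}
With $\delta:=q\frac{d}{dq}$ we have
\begin{align}\label{eq:rules}
 \delta\Li_{k_1,k_2,\ldots,k_r}=\Li_{k_1-1,k_2,\ldots,k_r},\qquad \Li_{0,\bk}=\Li_0\Li_\bk .
\end{align}
We substitute $q=\exp(-t)$, so that $\delta=-\frac{d}{dt}$. In depth one there are the classical expansions, valid for small $t>0$,
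\begin{align}
 \Li_m&=(-m)!\,t^{m-1}+\sum_{n\ge0}\z(m-n)\frac{(-t)^n}{n!} &&(m\le0),\label{eq:neg}\\
 \Li_m&=\frac{(-t)^{m-1}}{(m-1)!}\Bigl(\sum_{i=1}^{m-1}\frac1i-\log t\Bigr)+\sum_{\substack{n\ge0\\ n\ne m-1}}\z(m-n)\frac{(-t)^n}{n!} &&(m\ge1).\label{eq:pos}
\end{align}
Let $\cA:=\cM[t^{-1},t]\!][\log t]$. The \emph{finite part} $\fp(f)$ of $f\in\cA$ is the coefficient of $t^0(\log t)^0$. The next two lemmas are standard, and we include the short proofs.

\begin{lemma}\label{lem:expansion}
For every index $\bk$ the function $\Li_\bk$ is given, for small $t>0$, by a convergent series belonging to $\cA$.
\end{lemma}

\begin{proof}
Put $u:=\Li_0=q/(1-q)$, so that $\delta u=u+u^2$. Let $L$ be the $\bQ$-span of the functions $u^n\Li_\bl$, where $n\ge0$, all entries of $\bl$ are positive, and $(n,\bl)\neq(0,\emptyset)$. It is stable under $\delta$ and under multiplication by $u$. It is also stable under $\delta^{-1}=\int_0^q\frac{dq}{q}$. For $n\le1$ this is contained in \eqref{eq:rules}. For $n\ge2$ it follows from
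\[
 \delta(u^{n-1}\Li_\bl)=(n-1)(u^n+u^{n-1})\Li_\bl+u^{n-1}\delta\Li_\bl
\]
by induction on $|\bl|$ and then on $n$. Hence \eqref{eq:rules} shows that $\Li_\bk\in L$ for all $\bk\ne\emptyset$.

Since $u\in\cA$, it remains to treat $\Li_\bl$ for positive $\bl$. By induction on the weight $\delta\Li_\bl\in\cA$. Integrating termwise, we see that $\Li_\bl$ is a real constant plus an element of $\cA$ with zero finite part. By \cite{IKZ} there is a polynomial $P_\bl$ over $\cM$ with $\Li_\bl(q)=P_\bl(-\log(1-q))+o(1)$ as $q\to1$. Because $\log(1-q)=\log t+O(t)$, the constant is $P_\bl(0)\in\cM$.
\end{proof}

\begin{lemma}\label{lem:fp}
If $\bk$ is regular, then $\fp(\Li_\bk)=\z(\bk)$.
\end{lemma}

\begin{proof}
For large $\RE(s)$ we have
\[
 \Gamma(s)\,\z(k_1+s,k_2,\ldots,k_r)=\int_0^\infty\Li_\bk(\exp(-t))\,t^{s-1}\,dt .
\]
Both sides continue meromorphically in $s$. On the right, a term $t^n(\log t)^j$ of the expansion contributes the polar part $(-1)^jj!\,(s+n)^{-j-1}$. Now compare the residues at $s=0$.
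\end{proof}

\section{The shuffle product}
\label{sec:shuffle}

The shuffle product of integer indices is obtained by expanding a product of two polylogarithms with the help of \eqref{eq:rules} and the Leibniz rule \cite{EMS17,GHXZ}. The expansion is not unique: for instance $\Li_0\Li_{-1}$ equals both $\Li_{0,-1}$ and $\frac12\Li_{-1,0}$. We therefore work in a commutative algebra in which all such expansions hold. It is a symmetrised form of the algebra of fractions used in \cite{GX,GHXZ}.

Let $\cS:=\bigoplus_{r\ge0}\bQ(x_1,\ldots,x_r)^{\mathfrak S_r}$ be the space of symmetric rational functions, graded by the \emph{depth} $r$. For $F$ of depth $r$ and $F'$ of depth $r'$ define
\[
 (F\shuffle F')(x_1,\ldots,x_{r+r'}):=\sum_{\substack{U\subseteq\{1,\ldots,r+r'\}\\ |U|=r}}F(x_U)\,F'(x_{U^c}).
\]
This product is associative and commutative, and its unit $\be$ is the constant $1$ of depth $0$. Multiplication by $x_1+\cdots+x_r$ is a derivation $D$ of $\cS$. It is bijective in positive depth, with inverse $J$. Let $y$ be the constant $1$ of depth one. We put $\ix\emptyset:=\be$ and
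\begin{align}\label{eq:bracket}
 \ix{k_1,\ldots,k_r}:=J^{k_1}\bigl(y\shuffle\ix{k_2,\ldots,k_r}\bigr)
 =\sum_{\sigma\in\mathfrak S_r}\prod_{i=1}^r\frac1{(x_{\sigma(i)}+\cdots+x_{\sigma(r)})^{k_i}} .
\end{align}
Let $\fh\subseteq\cS$ be the span of all $\ix\bk$. We will see that it is a subalgebra. The linear map
\begin{align}\label{eq:Limap}
 \Li(F):=\frac1{r!}\sum_{x_1,\ldots,x_r\ge1}F(x_1,\ldots,x_r)\,q^{x_1+\cdots+x_r}\qquad(F\in\fh\text{ of depth }r)
\end{align}
is then multiplicative, and it sends $\ix\bk$ to $\Li_\bk$.

The symmetric polynomials form a subalgebra $\cP\subseteq\cS$. The basis of monomial symmetric polynomials shows that $\cP$ is the polynomial algebra on the elements
\[
 y_n:=D^ny=\ix{-n}\qquad(n\ge0).
\]
Let $\cP_+$ be its part of positive depth. Let $B\subseteq\cP_+$ consist of the polynomials which are invariant under simultaneous translation of all variables. In depth $r\ge1$ a symmetric polynomial is uniquely a polynomial in $x_1+\cdots+x_r$ with coefficients in $B$. Therefore
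\begin{align}\label{eq:split}
 \cP=\bQ\be\oplus B\oplus D\cP_+ .
\end{align}

Choose a basis $\cB\ni y$ of $B$ which consists of homogeneous polynomials, each of a single depth. Let $T$ be the ordinary shuffle algebra of words in the letters $e_a$, $a\in\{\be\}\cup\cB$. We write $e:=e_\be$, and we extend $b\mapsto e_b$ linearly to $B$. The words which do not end in $e$ span a subalgebra $T^0$, and $T=T^0[e]$ is a polynomial ring over it \cite{Reu,IKZ}. Define $I\colon T^0\to\cS$ by
\[
 I(1):=\be,\qquad I(e_aw):=J\bigl(a\shuffle I(w)\bigr).
\]
The following description is analogous to that of free integro-differential algebras in \cite{GRR}. The proof of injectivity is the usual argument for the independence of iterated integrals, see \cite{DDMS}.

\begin{theorem}\label{theo:structure}
The map $\Phi\colon\cP\otimes T^0\to\cS$, $p\otimes w\mapsto p\shuffle I(w)$, is an injective morphism of algebras with image $\fh$.
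\end{theorem}

\begin{proof}
For non-empty words $e_av,e_{a'}w\in T^0$ the Leibniz rule gives
\[
 D\bigl(I(e_av)\shuffle I(e_{a'}w)\bigr)=a\shuffle I(v)\shuffle I(e_{a'}w)+a'\shuffle I(e_av)\shuffle I(w).
\]
By induction on the length, the right-hand side is $DI(e_av\shuffle e_{a'}w)$. Thus $I$ and $\Phi$ are multiplicative.

Define $D$ on $\cP\otimes T^0$ by $D(p\otimes1):=Dp\otimes1$ and
\begin{align}\label{eq:D}
 D(p\otimes e_aw):=Dp\otimes e_aw+(p\shuffle a)\otimes w .
\end{align}
Then $\Phi D=D\Phi$. For $p\in\cP_+$ write $p=b+Dp'$ according to \eqref{eq:split}. We have
\begin{align}\label{eq:J}
 \be\otimes w=D(\be\otimes ew)\quad(w\ne1),\qquad
 p\otimes w=D(\be\otimes e_bw+p'\otimes w)-p'\cdot D(\be\otimes w).
\end{align}
The last term involves only a shorter word. By induction on the length, the part of positive depth of the image of $\Phi$ is stable under $J$. The image is also stable under $D$ and under multiplication by $y$, so it contains $\fh$.

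Conversely, $\fh$ is stable under these three operations. The identity
\begin{align}\label{eq:yn}
 y_{n+1}\shuffle F=D(y_n\shuffle F)-y_n\shuffle DF
\end{align}
shows that $\fh$ is a $\cP$-module. Hence it contains the image of $\Phi$.

Let $K$ be the field of fractions of $\cP$. We claim that $c\in K$ and $Dc\in\cP$ imply $c\in\cP$. Write $c=f/g$ in lowest terms. Then $g$ divides $Dg$. Since $D$ does not raise the total degree in the variables $y_n$, it follows that $Dg$ is a scalar multiple of $g$. But if $y_n$ is the last variable occurring in $g$, then $y_{n+1}$ occurs in $Dg$. So $g$ is constant, which proves the claim. In particular $Dc=0$ only for $c\in\bQ$.

Suppose now that $0\ne\xi=\sum_wp_w\otimes w$ lies in the kernel of $\Phi$. Choose $\xi$ so that the maximal length $n$ of its words is minimal, and then so that the number of its words of length $n$ is minimal. Clearly $n\ge1$. Let $w_0$ be one of these words. The element $p_{w_0}\cdot D\xi-(Dp_{w_0})\cdot\xi$ lies in the kernel, has no longer words, and has fewer words of length $n$. So it is zero. With $c_w:=p_w/p_{w_0}\in K$ this says that
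\[
 Dc_w+\sum_ac_{e_aw}\,a=0\qquad\text{for all words }w\in T^0,
\]
where coefficients of words not occurring in $\xi$ are zero. For $w$ of length $n$ we obtain $c_w\in\bQ$. For $w$ of length $n-1$ the claim then gives $c_w\in\cP$, and \eqref{eq:split} forces $c_{e_aw}=0$ for all $a$. This contradicts $c_{w_0}=1$.
\end{proof}

\begin{remark}
The definition of $\Phi$ makes sense for any element $y$ of any commutative non-unital $\bQ$-algebra with a bijective derivation, after adjoining a unit. Hence the part of positive depth of $\fh$ is the free such algebra on one generator. In other words, the identities in $\fh$ are exactly the formal consequences of \eqref{eq:rules}.
\end{remark}

From now on we identify $\fh$ with $\cP\otimes T^0$ and put $\cH:=\cP\otimes T=\fh[e]$.

\begin{corollary}\label{cor:Hopf}
The algebra $\cH$ is a commutative Hopf algebra with the coproduct
\[
 \Delta(y_n)=y_n\otimes\be+\be\otimes y_n,\qquad \Delta(w)=\sum_{w'w''=w}w'\otimes w''\quad(w\text{ a word}).
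\]
It is graded and connected if all $y_n$ and all letters are given degree one.
\end{corollary}

We still have to locate the convergent indices in $\cH$. If $F\in\cS$ has depth $r$ and is homogeneous of degree $d$, its \emph{degree of divergence} is $\omega(F):=d+r$. It is additive under $\shuffle$, and $D$ raises it by one. Put $\omega(e_a):=\omega(a)-1$ and extend $\omega$ additively to words. A word is called \emph{convergent} if $\omega(v)<0$ for each of its non-empty prefixes $v$. Let $C\subseteq T$ be the span of the convergent words, including the empty one, and let $C^0:=C\cap T^0$.

\begin{lemma}\label{lem:conv}
The space $C$ is a subalgebra with $\Delta(C)\subseteq C\otimes T$ and $C=C^0[e]$. The space $C^0$ is spanned by $\be$ and the elements $\ix\bk$ with $\bk$ convergent.
\end{lemma}

\begin{proof}
A prefix of a shuffle of two words is a shuffle of prefixes, and prefixes of convergent words are convergent. This proves the first two assertions. Let $ve^n$ be convergent, with $v\in T^0$ and $n\ge1$. Then $ve^{n-1}\shuffle e-n\,ve^n$ is a sum of convergent words ending in exactly $n-1$ letters $e$. Induction on $n$ gives $C=C^0[e]$.

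For the last assertion we compare two filtrations. For $\bk\ne\emptyset$ put
\[
 h(\bk):=\max_{1\le j\le r}(j-k_1-\cdots-k_j),
\]
and let $\cF_n$ be the span of the $\ix\bk$ with $h(\bk)\le n$. Next consider a tensor $p\otimes w$ of positive depth, where $p$ is a monomial in the $y_m$ and $w\in T^0$ is a word. Let $h(p\otimes w)$ be the maximum of $\omega(p)+\omega(v)$ over the prefixes $v$ of $w$, where the prefixes $v=e^i$ ($i\ge0$) are left out if $p=\be$. Let $\cG_n$ be the span of the tensors with $h(p\otimes w)\le n$. Both families $X=\cF$ and $X=\cG$ satisfy
\begin{align}\label{eq:filt}
 y\in X_1,\qquad DX_n\subseteq X_{n+1},\qquad JX_n\subseteq X_{n-1},\qquad y\shuffle X_n\subseteq X_{1+\max(0,n)}.
\end{align}
For $\cF$ this is immediate from \eqref{eq:bracket}. For $\cG$ the rule for $D$ follows from \eqref{eq:D}, and the rules for $y$ follow from the definition. For $J$ we use \eqref{eq:J}. First, $h(\be\otimes ew)=h(\be\otimes w)-1$. Secondly, let $h(p\otimes w)\le n$ with $p\ne\be$. Then $\omega(e_b)=\omega(p')=\omega(p)-1$. So $\be\otimes e_bw$ and $p'\otimes w$ lie in $\cG_{n-1}$, while $p'\cdot D(\be\otimes w)$ lies in $\cG_n$ and has a shorter word. Induction on the length gives the rule.

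By \eqref{eq:bracket} and \eqref{eq:filt} we have $\ix\bk\in\cG_{h(\bk)}$. In the other direction, \eqref{eq:yn} and \eqref{eq:filt} give $y_m\shuffle\cF_n\subseteq\cF_{m+1+\max(0,n)}$. Hence, for homogeneous $p\in\cP_+$,
\[
 p\in\cF_{\omega(p)}\qquad\text{and}\qquad p\shuffle\cF_n\subseteq\cF_{\omega(p)+\max(0,n)}.
\]
For $b\in\cB$ and $w\neq1$ we have $h(\be\otimes e_bw)=\omega(b)-1+\max(0,h(\be\otimes w))$. Induction on the length therefore yields $I(w)\in\cF_{h(\be\otimes w)}$ for every non-empty word $w\in T^0$.

Since $\omega(p)\ge1$ for $p\ne\be$, the space $\cG_{-1}$ is spanned by the non-empty convergent words of $T^0$. We have shown that it equals $\cF_{-1}$, and $h(\bk)\le-1$ means that $\bk$ is convergent.
\end{proof}

\section{Renormalisation of MZVs}
\label{sec:main}

We use the algebraic Birkhoff factorisation in the following form. The convolution of linear maps is denoted by $\star$, the counit by $\varepsilon$, and the reduced coproduct of $x$ by $\sum_{(x)}x'\otimes x''$.

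\begin{theorem}[\cite{CK}, see also \cite{Man}]\label{theo:CK}
Let $\cH$ be a graded connected Hopf algebra. Let $\cA=\cA_-\oplus\cA_+$ be a commutative algebra, split into two subalgebras with $1\in\cA_+$, and let $\pi$ be the projection onto $\cA_-$. For an algebra morphism $\psi\colon\cH\to\cA$ define $\psi_\pm(\be):=1$ and, for $x$ of positive degree,
\begin{align}
 \psi_-(x)&:=-\pi\Bigl(\psi(x)+\sum_{(x)}\psi_-(x')\psi(x'')\Bigr),\label{eq:psim}\\
 \psi_+(x)&:=(\Id-\pi)\Bigl(\psi(x)+\sum_{(x)}\psi_-(x')\psi(x'')\Bigr).\label{eq:psip}
\end{align}
Then $\psi_-$ and $\psi_+$ are algebra morphisms, and $\psi_+=\psi_-\star\psi$.
\end{theorem}

As in \cite{EMS16,EMS17}, the logarithm of $q$ serves as the regularisation parameter, and we apply minimal subtraction. Positive entries produce powers of $\log t$, so we split the algebra $\cA$ of Section \ref{sec:polylog} into the subalgebras
\[
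 \cA_-:=(\log t)\,\cM[\log t]\oplus t^{-1}\cM[t^{-1},\log t],\qquad
 \cA_+:=\cM\oplus t\,\cM[\![t]\!][\log t].
\]
A convergent series lies in $\cA_+$ exactly when it is bounded as $t\to0$. On $\cA_+$ the finite part is multiplicative, and for convergent series it is the limit at $t=0$. By Lemma \ref{lem:expansion}, the map \eqref{eq:Limap} extends to an algebra morphism
\[
 \psi\colon\cH=\fh[e]\to\cA,\qquad \psi|_\fh:=\Li,\qquad\psi(e):=\log q=-t .
\]
We define the \emph{renormalised MZVs} by
\[
 \z_+:=\fp\circ\,\psi_+,\qquad \z_+(\bk):=\z_+(\ix\bk).
\]

A \emph{shuffle character} is a morphism of unital algebras $Z\colon\fh\to\bR$. We write $Z(\bk):=Z(\ix\bk)$, and we extend $Z$ to $\cH$ by $Z(e):=0$. We call $Z$ a \emph{shuffle renormalisation} if $Z(\bk)=\z(\bk)$ for all $\bk\in\cE$. By \eqref{eq:sing}, the divergent indices in $\cE$ are the $(k)$ with $k\le0$ and the $(k_1,k_2)$ of odd negative weight with $k_1\ne1$.

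Let $\cN\subseteq\cH$ be the subalgebra generated by $\cP$, by $C$, and by the words
\begin{align}\label{eq:extra}
 e^me_b,\qquad m\ge0,\quad b\in\cB\text{ of depth }2,\quad m+1-\deg b\text{ odd and negative}.
\end{align}
Here $\deg b$ is the degree in $x_1,x_2$, so that $m+1-\deg b$ is the weight of the word. Let $G$ be the set of algebra morphisms $\cH\to\bR$ which coincide with $\varepsilon$ on $\cN$. We can now state our main result.

\begin{theorem}\label{theo:main}
\leavevmode
\begin{enumerate}[a)]
 \item The map $\z_+$ is a shuffle renormalisation, and $\z_+(\bk)\in\cM$ for every index $\bk$.
 \item The set $G$ is an infinite-dimensional group under convolution, and $\alpha\mapsto\alpha\star\z_+$ is a bijection from $G$ onto the set of all shuffle renormalisations.
 \item Let $Z$ be a shuffle character which agrees with $\z$ at the convergent indices and at the indices $(k)$, $k\le0$. For every regular index $\bk$ of depth $r\ge2$ with $k_1\le0$ and $k_1+k_2\ge3$ we have
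 \[
  Z(\bk)-\z(\bk)=\frac{\z(k_1+k_2-1,k_3,\ldots,k_r)}{1-k_1}>0 .
 \]
 \item Let $n\in\bZ$ and let $Z$ be any shuffle character. Suppose that $Z$ respects the four quasi-shuffle products $(n)\ast(0)$, $(n)\ast(0,0)$, $(n+1)\ast(-1)$ and $(n+1)\ast(0,-1)$. Then $Z(n)=0$.
\end{enumerate}
\end{theorem}

For positive entries, the \emph{extended double shuffle relations} of \cite{IKZ} state that $Z(\bk\ast\bl)=Z(\bk)Z(\bl)$ whenever $\bk$ is convergent.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[a)]
 \item No shuffle character agrees with the meromorphic continuation at all regular indices.
 \item Let $Z$ be a shuffle renormalisation and let $\bk$ be a regular index of depth at most two. Then $Z(\bk)=\z(\bk)$ if and only if $\bk\in\cE$.
 \item No shuffle character with $Z(2)\ne0$ satisfies the extended double shuffle relations for all integer indices $\bl$.
 \item On positive indices $\z_+$ is the shuffle regularisation of \cite{IKZ} with $\z_+(1)=0$. On non-positive indices it gives the values of \cite{EMS17}.
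\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sing}, the regular indices of depth at most two outside $\cE$ are those with $k_1\le0$ and $k_1+k_2\ge3$. So a) and b) follow from part c) of the theorem. Claim c) is the case $n=2$ of part d). Finally, $\ix1=e_y$ is primitive, so $\z_+(1)=\fp(\Li_1)=0$. The regularisation of \cite{IKZ} is determined by the shuffle product, the convergent values and the value at $(1)$. The values at non-positive indices are determined by the shuffle product and the numbers $\z(-n)$, since the $y_n$ generate $\cP$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

We first identify the elements for which no counterterms, or only overall counterterms, occur.

\begin{lemma}\label{lem:nocounter}
We have $\psi_-=\varepsilon$ and $\psi_+=\psi$ on $C$. In particular $\z_+(e)=0$, and $\z_+(\bk)=\z(\bk)$ for convergent $\bk$.
\end{lemma}

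\begin{proof}
If $\bk$ is convergent, then $\Li_\bk$ tends to $\z(\bk)$ as $t\to0$, and so it lies in $\cA_+$. Also $\psi(e)\in\cA_+$. By Lemma \ref{lem:conv} we get $\psi(C)\subseteq\cA_+$. For a convergent word $x$, the factors $x'$ in \eqref{eq:psim} and \eqref{eq:psip} are shorter non-empty convergent words. The claim follows by induction on the length.
\end{proof}

The proper prefixes of a word $e^me_b$ are convergent, and the $y_n$ are primitive. Hence \eqref{eq:psip} gives
\begin{align}\label{eq:overall}
 \z_+(x)=\fp(\Li(x))\qquad\text{for }x=y_n\text{ and for }x=e^me_b\quad(b\in\cB).
\end{align}
Since $\ix m=e^{m-1}e_y$ for $m\ge1$, we have $\z_+(m)=\fp(\Li_m)$ for all $m\in\bZ$. This equals $\z(m)$ for $m\neq1$.

\begin{lemma}\label{lem:depth2}
Let $\kappa$ be odd and negative, and let $W_\kappa\subseteq\fh$ be the span of the $\ix{k_1,k_2}$ with $k_1+k_2=\kappa$.
\begin{enumerate}[a)]
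 \item The space $W_\kappa$ is spanned by the words \eq:extraplaceholder
\end{enumerate}
\end{lemma}

\noindent More precisely, the assertions of Lemma \ref{lem:depth2} are the following three.
\begin{enumerate}[a)]
 \item \emph{The space $W_\kappa$ is spanned by the words \eqref{eq:extra} of weight $\kappa$ and the products $\ix{-i}\shuffle\ix m$ with $i\ge0$ and $m-i=\kappa$.}
 \item \emph{We have $\z_+=\fp\circ\Li$ on $W_\kappa$.}
 \item \emph{Every word \eqref{eq:extra} is a linear combination of elements $\ix\bk$ with $\bk\in\cE$.}
\end{enumerate}

\begin{proof}
a) The map $\Phi$ respects depth and homogeneity. By Theorem \ref{theo:structure}, the part of depth two of $\fh$ is spanned by the elements
\[
 y_i\shuffle y_j,\qquad y_i\otimes e^je_y,\qquad e^me_b\ \ (b\text{ of depth }2),\qquad e^ie_ye^je_y .
\]
Those of the last kind have positive weight.

b) For the words this is \eqref{eq:overall}. For the products we must show that
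\[
 \fp(\Li_{-i}\Li_m)=\fp(\Li_{-i})\fp(\Li_m).
\]
By \eqref{eq:neg} and \eqref{eq:pos}, the difference of the two sides has at most two terms. The first pairs the pole of $\Li_{-i}$ with the coefficient of $t^{i+1}$ in $\Li_m$; note that $i+1\ne m-1$. The second occurs for $m\le0$ and pairs the pole of $\Li_m$ with the coefficient of $t^{1-m}$ in $\Li_{-i}$. Both are rational multiples of $\z(\kappa-1)$, which vanishes because $\kappa-1$ is even and negative.

c) Put $s:=x_1+x_2$ and $u:=x_2/s$. A word \eqref{eq:extra} of weight $\kappa$ is the function $b/s^{m+1}=s^{-\kappa}g(u)$, where $g$ is a polynomial with $g(u)=g(1-u)$. Let $N:=2-\kappa$. As $u^N$ and $(1-u)^N$ are coprime, we can write $g=u^Ng_1+(1-u)^Ng_2$. Then
\[
 g(u)=f(u)+f(1-u),\qquad f(u):=\tfrac12u^N\bigl(g_1(u)+g_2(1-u)\bigr).
\]
So the word is a linear combination of the functions
\[
 s^{-\kappa}\bigl(u^n+(1-u)^n\bigr)=\ix{n+\kappa,-n},\qquad n\ge N .
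\]
These indices have weight $\kappa$ and first entry at least $2$, so they lie in $\cE$.
\end{proof}

\begin{lemma}\label{lem:N}
An algebra morphism $Z\colon\cH\to\bR$ is a shuffle renormalisation if and only if it coincides with $\z_+$ on $\cN$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:nocounter}, Equation \eqref{eq:overall}, Lemma \ref{lem:depth2}\,b) and Lemma \ref{lem:fp} show that $\z_+$ agrees with $\z$ on $\cE$. Hence a shuffle renormalisation coincides with $\z_+$ on the $y_n$. It does so on $C$ by Lemma \ref{lem:conv}, and on the words \eqref{eq:extra} by Lemma \ref{lem:depth2}\,c).

Conversely, let $Z=\z_+$ on $\cN$. Then $Z(e)=0$, and $Z$ has the right values at the convergent indices and at the $(k)$ with $k\le0$. The spanning elements in Lemma \ref{lem:depth2}\,a) lie in $\cN$, except possibly $\ix{\kappa-1}\shuffle\ix1$. On this product both $Z$ and $\z_+$ vanish, since $\z(\kappa-1)=0$. So $Z=\z_+$ on every $W_\kappa$.
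\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
a) By Theorem \ref{theo:CK} the map $\psi_+\colon\cH\to\cA_+$ is multiplicative. So is $\fp\colon\cA_+\to\cM$. Now apply Lemma \ref{lem:N}.

\smallskip
b) We follow the argument used in \cite{EMSZ} for the quasi-shuffle product. We have $\Delta(\cN)\subseteq\cN\otimes\cH$, since this holds for the generators. Thus the restriction of $\alpha\star\beta$ to $\cN$ depends on $\alpha$ only through $\alpha|_\cN$. For $\alpha\in G$ it follows that
\begin{align}\label{eq:onN}
 \alpha\star\beta=\beta\quad\text{on }\cN
\end{align}
for every linear form $\beta$. Taking $\beta\in G$ and $\beta=\alpha^{\star(-1)}$, we see that $G$ is a subgroup of the group of characters of $\cH$. By \eqref{eq:onN} and Lemma \ref{lem:N}, each $\alpha\star\z_+$ is a shuffle renormalisation. If $Z$ is any shuffle renormalisation, then
\[
 Z\star\z_+^{\star(-1)}=\z_+\star\z_+^{\star(-1)}=\varepsilon\quad\text{on }\cN .
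\]
So $Z=\alpha\star\z_+$ for a unique $\alpha\in G$.

For $b\in\cB$ of depth at least three, let $\xi_b$ be the linear form which extracts the coefficient of $\be\otimes e_b$. It is an infinitesimal character. It vanishes on the generators of $\cN$, because $\omega(e_b)\ge0$, and hence on $\cN$. Therefore $\exp^\star(\sum_bc_b\xi_b)$ lies in $G$ for every finitely supported family of real numbers $c_b$. It takes the value $c_b$ on $e_b$. As there are infinitely many such $b$, the group is infinite-dimensional.

\smallskip
c) Put $a:=-k_1$ and $\bl_j:=(k_2-j,k_3,\ldots,k_r)$. The hypothesis and \eqref{eq:sing} give $k_1+\cdots+k_i>i$ for $2\le i\le r$. So $\bl_j$ is convergent for $0\le j\le a+1$. We have $\ix\bk=D^a(y\shuffle\ix{\bl_0})$, and the Leibniz rule yields
\begin{align}\label{eq:forced}
 Z(\bk)=\sum_{i=0}^a\binom ai\z(-i)\,\z(\bl_{a-i}).
\end{align}
On the other hand, $\delta^j\Li_{\bl_0}=\Li_{\bl_j}$ tends to $\z(\bl_j)$ for $j\le a+1$. By Taylor's formula
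\[
 \Li_{\bl_0}=\sum_{j=0}^{a+1}\z(\bl_j)\frac{(-t)^j}{j!}+o(t^{a+1}).
\]
Since $\Li_0$ has a simple pole, the expansion of $\Li_0\Li_{\bl_0}$ has no logarithmic terms up to order $t^a$. By Lemma \ref{lem:fp}, $\z(\bk)=\fp\bigl(\delta^a(\Li_0\Li_{\bl_0})\bigr)$ is therefore $(-1)^aa!$ times the coefficient of $t^a$ in this product. With \eqref{eq:neg} we obtain
\[
 \z(\bk)=\sum_{i=0}^a\binom ai\z(-i)\,\z(\bl_{a-i})-\frac{\z(\bl_{a+1})}{a+1}.
\]
Subtract this from \eqref{eq:forced}. The number $\z(\bl_{a+1})$ is a convergent sum of positive terms.

\smallskip
d) The recursive definition of the quasi-shuffle product gives
\[
 (k)\ast(0,\bl)=(k,0,\bl)+(k,\bl)+\bigl(0,(k)\ast\bl\bigr).
\]
Every shuffle character satisfies $Z(0,\bl')=Z(0)Z(\bl')$ for all $\bl'$. Hence, if $Z$ respects both $(k)\ast\bl$ and $(k)\ast(0,\bl)$, then $Z(k,0,\bl)=-Z(k,\bl)$. Under our hypothesis this shows that
\[
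 Z(n,0)=-Z(n),\qquad Z(n,0,0)=-Z(n,0),\qquad Z(n+1,0,-1)=-Z(n+1,-1).
\]
By \eqref{eq:bracket} we have $\ix{n,0}=2\ix{n+1,-1}$ and $\ix{n,0,0}=3\ix{n+1,0,-1}$. Consequently
\[
 Z(n)=Z(n,0,0)=-3Z(n+1,-1)=-\tfrac32Z(n,0)=\tfrac32Z(n),
\]
and so $Z(n)=0$.
\end{proof}

\begin{remark}
The proof of c) uses only the rule $(0)\shuffle\bl=(0,\bl)$ and the Leibniz rule. Corollary \ref{cor:main}\,a) therefore remains true if one fixes a single expansion for each shuffle product instead of imposing all of them.
\end{remark}

\section{Numerical examples}
\label{sec:num}

\begin{example}
We compute $\z_+(2,-2)$. Take $b=(x_1-x_2)^2\in\cB$. Since $y\shuffle y$ is the constant $2$ of depth two,
\[
 \ix{2,-2}=\frac{x_1^2+x_2^2}{(x_1+x_2)^2}=\frac12+\frac{b}{2(x_1+x_2)^2}=\frac14\,y\shuffle y+\frac12\,ee_b .
\]
From $\sum_{x=1}^{m-1}(2x-m)^2=\frac13m(m-1)(m-2)$ we get
\[
 \psi(ee_b)=\frac{\Li_{-1}-3\Li_0+2\Li_1}{6}=\frac1{6t^2}-\frac1{2t}-\frac{\log t}3+\frac{17}{72}+O(t).
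\]
Now \eqref{eq:overall} gives
\[
 \z_+(2,-2)=\frac14\Bigl(-\frac12\Bigr)^2+\frac12\cdot\frac{17}{72}=\frac{13}{72}.
\]
This differs from the naive finite part $\fp(\Li_{2,-2})=\frac29$.
\end{example}

Table \ref{table} lists further values of depth two. The only regular index in the table which lies outside $\cE$ is $(0,3)$. There the shuffle product forces the value $\z(0)\z(3)=-\frac12\z(3)$, whereas $\z(0,3)=-\frac12\z(3)-\z(2)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{r|c|c|c|c|c|c}
 $k_1\backslash k_2$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$\\ \hline
 $-2$ & $-\frac1{720}$ & $-\frac1{240}$ & $\frac1{72}$ & $\frac18$ & $\frac14$ & $-\frac16\z(2)$\\ \hline
 $-1$ & $-\frac1{240}$ & $\frac1{144}$ & $\frac1{12}$ & $\frac14$ & $-\frac1{12}\z(2)$ & $-\frac12\z(2)-\frac1{12}\z(3)$\\ \hline
 $0$ & $0$ & $\frac1{24}$ & $\frac14$ & $0$ & $-\frac12\z(2)$ & $-\frac12\z(3)$\\ \hline
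 $1$ & $-\frac1{24}$ & $\frac18$ & $-\frac12$ & $0$ & $-2\z(3)$ & $-\frac54\z(4)$\\ \hline
 $2$ & $\frac{13}{72}$ & $-\frac14$ & $-\z(2)$ & $\z(3)$ & $\frac34\z(4)$ & $\z(2,3)$\\ \hline
 $3$ & $\frac16\z(2)-\frac16$ & $-\frac12\z(2)$ & $\z(2)-\z(3)$ & $\frac14\z(4)$ & $\z(3,2)$ & $\z(3,3)$
\end{tabular}
\medskip
\caption{Values of $\z_+(k_1,k_2)$.}\label{table}
\end{table}

\subsection*{Conclusion}

The two products of MZVs behave differently at integer arguments of mixed signs. The quasi-shuffle product is compatible with the whole meromorphic continuation. The shuffle product is compatible with it on $\cE$, but not at all regular indices, and the two products cannot be combined into extended double shuffle relations at all integers. The shuffle renormalisations nevertheless form a principal homogeneous space, just as the quasi-shuffle ones do.

The regular indices which are neither in $\cE$ nor covered by Theorem \ref{theo:main}\,c) are those of depth at least three with $k_1+k_2$ odd and negative. We have not determined at which of these individual indices a suitable shuffle renormalisation agrees with the continuation.

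\end{document}
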